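# Propensity score analysis with latent covariates: When the posterior mean balances the whole distribution, and sharp bias bounds when it does not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a confounder $X$ is seen only through error-prone items $W$. Nguyen and Stuart (2020) proved that balancing $X_{WZA}$, its posterior mean given the items, observed covariates $Z$ and exposure $A$, balances the mean of $X$. They left open why higher moments were also balanced in their simulations. We determine the imbalance in every function of $X$. Under an exponential-family measurement model, it is an inner product between the nonlinear part of that function and the nonlinear part of the logit propensity score. Hence, for any latent distribution, the whole distribution of $X$ is balanced if and only if exposure assignment is logistic in $X$. Among smooth measurement models, only exponential families have this property. We then find the worst-case bias under normal measurement error with variance $\sigma^2$. Let the logit propensity score and the outcome regressions have second derivatives bounded by $\kappa$ and $\gamma$. The supremum of the bias over all latent distributions is finite exactly when $\kappa\sigma^2<1$. For scalar $X$ it is then $\{1+O(\kappa\sigma^2)\}\,\kappa\gamma\sigma^4/\{2(1-\kappa\sigma^2)\}$. We also find its order in the dimension of $X$.

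## 1. Introduction

Propensity score (PS) methods remove confounding by giving exposed and unexposed units the same covariate distribution (Rosenbaum & Rubin, 1983). When a confounder is latent, the analyst can balance only quantities computed from its measurements. We ask how much of that balance passes to the confounder itself.

### 1.1 The proxy variable approach

A common practice is to replace the latent variable by a summary score or a factor score (Raykov, 2012). This leaves bias, as the simulations of Perrett and Kanopka (2026) recently illustrated. Nguyen and Stuart (2020) proposed the proxy $X_{WZA}=E[X\mid W,Z,A]$, which they estimate by an *inclusive factor score*. Their theorem shows that balancing this proxy balances the mean of $X$, so bias is removed for outcomes linear in $X$.

Their simulations showed more: five moments of $X$ were nearly balanced, and bias nearly vanished for nonlinear outcomes. They asked whether this reflected their simulation design or a general property of the proxy.

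### 1.2 The weighting and matching function approach

McCaffrey, Lockwood and Setodji (2013) and Lockwood and McCaffrey (2016) characterize the functions of observed data that give unbiased weighting or matching. With logistic exposure and normal errors there is an explicit solution, which is a function of the sufficient statistic of Stefanski and Carroll (1987). The posterior mean itself was known to be a solution when the errors are normal and $X$ is normal given $(Z,A)$ with variance free of $A$ (Lockwood & McCaffrey, 2016, Example 2).

More recent methods construct other adjustments. Bennett and Kallus (2019) optimize weights over a class of outcome functions of the latent variable. Wen and Yan (2024) correct balancing weights for additive error and obtain double robustness, which Zhao and Percival (2017) had shown for entropy balancing without error. Jung (2026) checks balance on held-out proxies. These results do not say what is left unbalanced by the posterior mean.

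### 1.3 Contribution

We extend the theorem of Nguyen and Stuart from linear functions of $X$ to all functions of finite variance, by an exact formula. The extension needs a condition on the measurement model, which we show to be necessary among smooth models. The formula gives a necessary and sufficient condition for full balance and leads to sharp bias bounds of order $\sigma^4$. Expansions in a small error variance are classical (Chesher, 1991). Our bounds hold at fixed $\sigma$, with no smoothness of the latent distribution and no lower bound on the PS.

Section 2 gives the setting. Section 3 treats balance and Section 4 treats worst-case bias. Section 5 compares the proxy with other weighting functions, and Section 6 discusses limitations. All proofs are in the Appendix.

## 2. Setting, Notation and Assumptions

Let $A$ be a binary exposure, $Y^{(0)},Y^{(1)}$ the potential outcomes, and $Y=Y^{(A)}$. The covariates $Z$ are observed, while $X\in\mathbb R^d$ is latent and measured by $W$. As in Nguyen and Stuart (2020), we assume:

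- *unconfoundedness:* $A\perp Y^{(a)}\mid Z,X$;
- *strong surrogacy:* $W\perp(A,Y^{(a)})\mid Z,X$;
- *positivity:* $0<e(Z,X)<1$, where $e(\cdot)=P(A=1\mid\cdot)$.

Write
$$M=X_{WZA},\qquad \ell(z,x)=\operatorname{logit}e(z,x),\qquad f_a(z,x)=E[Y^{(a)}\mid Z=z,X=x].$$
Throughout, $X$, $\ell(Z,X)$ and the potential outcomes have finite variances.

A *stratum* is a value $(z,m)$ of $(Z,M)$ with $0<e(z,m)<1$. In a stratum, let $P_a$ be the law of $X$ given $Z=z$, $M=m$, $A=a$. The imbalance in a function $f$ is
$$\Delta f=\int f(z,x)\,(P_1-P_0)(dx).$$
The theorem of Nguyen and Stuart says that both $P_a$ have mean $m$. Thus $\Delta f=0$ when $f$ is affine in $x$.

Suppose $0<e(Z,M)<1$ almost surely, and let $Q=A/e(Z,M)+(1-A)/\{1-e(Z,M)\}$. Weighting by $Q$, and matching on $(Z,M)$ or on $e(Z,M)$, all target the population average of
$$E[Y\mid Z,M,A=1]-E[Y\mid Z,M,A=0]=\int f_1\,dP_1-\int f_0\,dP_0 .$$
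This is used for the average causal effect (ACE). The average over exposed units is used for the effect on the exposed (ACEE). Subtracting $\int(f_1-f_0)\,dP_A$ before averaging gives
$$\text{bias}_{\rm ACE}=E[A\,\Delta f_0+(1-A)\,\Delta f_1],\qquad \text{bias}_{\rm ACEE}=E[\Delta f_0\mid A=1].\tag{1}$$

We call the measurement model an *exponential family* if $W$ has a density or mass function
$$p(w\mid z,x)=p_0(w,z)\exp\{x'T(w,z)-\psi(z,x)\}.\tag{E}$$
This includes the normal linear factor model, with correlated errors and direct effects of $Z$ allowed. It also includes conditionally independent logistic binary items, partial credit items and log-linear Poisson counts.

Finally, $f$ has *curvature at most* $\gamma$ if both functions $\gamma|x|^2/2\pm f(z,x)$ are convex on $\mathbb R^d$ for every $z$. For smooth $f$, this means that its Hessian in $x$ has operator norm at most $\gamma$. Such a function differs from its tangent at any point $c$ by at most $\gamma|x-c|^2/2$.

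## 3. What Balancing $X_{WZA}$ Achieves Beyond the Mean

In a stratum, let $\nu$ be the finite measure whose density is the logarithmic mean of the densities of $P_0$ and $P_1$:
$$d\nu=L(\lambda)\,dP_0,\qquad \lambda=\log\frac{dP_1}{dP_0},\qquad L(u)=\frac{e^u-1}{u},\quad L(0)=1.$$
It satisfies $\min(P_0,P_1)\le\nu\le(P_0+P_1)/2$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\nu)$. Let $f^\perp$ be the residual from the least squares regression of $f$ on $(1,x)$ under $\nu$.

**Theorem 1.** *Assume (E), and let $f(Z,X)$ have finite variance. In almost every stratum, $P_0$ and $P_1$ are mutually absolutely continuous and the following hold.*

1. $\Delta f=\langle f^\perp,\ell^\perp\rangle$.
2. $\Delta\ell=\|\ell^\perp\|^2=\mathrm{KL}(P_1\|P_0)+\mathrm{KL}(P_0\|P_1)$. *In particular, $P_0=P_1$ if and only if $\ell(z,X)$ is almost surely affine in $X$ given $Z=z$.*
3. *If $d=1$ and both $f$ and $\ell$ are convex in $x$, then $\Delta f\ge0$.*
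4. *If $\ell$ and $f$ have curvatures at most $\kappa$ and $\gamma$, then*
$$|\Delta f|\le\frac{\kappa\gamma}{8}\int|x-m|^4\,(P_0+P_1)(dx).$$

Mean balance is the case $f^\perp=0$ of part 1. The formula shows that imbalance requires nonlinearity in both $f$ and $\ell$. Part 2, a relation of the kind familiar from information projections (Csiszár, 1975), shows that balance in the single variable $\ell(Z,X)$ decides balance in all others.

**Corollary 1.** *Assume (E) and $0<e(Z,M)<1$ almost surely. The following are equivalent.*

- (a) $\ell(Z,X)=\alpha(Z)+\beta(Z)'X$ *almost surely, for some functions $\alpha,\beta$.*
- (b) $A\perp X\mid Z,X_{WZA}$.
- (c) *Weighting by $Q$ gives each exposure group the population distribution of $(Z,X)$.*
- (d) $E[AQ\,\ell(Z,X)]$ *exists and equals* $E[\ell(Z,X)]$.

**Corollary 2.** *Under the same assumptions, adjustment for $(Z,X_{WZA})$ is unbiased for the ACE and ACEE if, for almost every $z$, either $\ell(z,\cdot)$ is affine or both $f_a(z,\cdot)$ are affine. It is unbiased for the ACE for all bounded potential outcomes if and only if (a) holds.*

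Under logistic exposure, then, the linear outcome assumption of Nguyen and Stuart's Corollary 2 can be dropped. Their mean-balance theorem does not use (E), so one may ask whether ours needs it. Among smooth measurement models it does.

**Theorem 2.** *Suppose there is no $Z$. For each $x\in\mathbb R^d$, let $W$ have a positive, continuously differentiable density $p(\cdot\mid x)$ on a common open set. Assume that, for $x\ne y$, the gradient of $\log\{p(w\mid y)/p(w\mid x)\}$ in $w$ is nonzero almost everywhere. Then $A\perp X\mid M$ holds for every distribution of $X$ and every exposure model $\ell=\alpha+\beta'X$ if and only if (E) holds.*

## 4. Worst-Case Bias When Exposure Assignment Is Not Logistic

Consider the normal factor model $W\mid Z,X\sim N(b(Z)+\Lambda X,\Sigma)$, with $\Lambda$ of full column rank. Put $\Omega=(\Lambda'\Sigma^{-1}\Lambda)^{-1}$. The statistic $\hat X=\Omega\Lambda'\Sigma^{-1}\{W-b(Z)\}$ is sufficient for $X$ given $Z$. Its error $\hat X-X$ is $N(0,\Omega)$ and independent of $(Z,X,A)$.

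We take $\Omega=\sigma^2I$. The upper bounds below also hold when $\Omega\preceq\sigma^2I$, because passing from $X$ to $\sigma\Omega^{-1/2}X$ does not increase curvatures.

Fix $\kappa,\gamma>0$ and either estimand, ACE or ACEE. Let $B_d$ be the supremum of the absolute bias in (1) over:

- all distributions of $(Z,X)$;
- all $\ell$ of curvature at most $\kappa$;
- all $f_0,f_1$ of curvature at most $\gamma$.

The slopes of $\ell$ and $f_a$ are unrestricted, so confounding may be arbitrarily strong and overlap arbitrarily poor.

**Theorem 3.** *In the normal factor model, $0<e(Z,M)<1$ holds almost surely. With $\rho=\kappa\sigma^2$:*

1. *For every $d$, $B_d$ is finite if and only if $\rho<1$.*
2. *For $d=1$ and every $\rho<1$,*
$$\frac{\kappa\gamma\sigma^4}{2(1-\rho)}\ \le\ B_1\ \le\ (1+31\rho)\,\frac{\kappa\gamma\sigma^4}{2(1-\rho)}.$$
3. *There is an absolute constant $c>0$ such that, for every $d$ and every $\rho\le1/2$,*
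$$c\,\gamma\sigma^2d\min(1,\rho d)\ \le\ B_d\ \le\ 20\,\gamma\sigma^2d\min(1,\rho d).$$

Part 2 gives both the exact leading constant $1/2$ as $\rho\to0$ and the order of divergence as $\rho\to1$. The number 31 is not optimized; for small $\rho$ the proof gives the factor $1+5\rho/4+O(\rho^2)$. The factor cannot be deleted altogether, since a lattice example in the Appendix exceeds the lower bound when $\rho$ is near 1.

For comparison, mean balance and a Taylor expansion bound the imbalance only by a multiple of the posterior variances, which are of order $\sigma^2$. That is also the order of bias without correction. For example, if $X\mid A\sim N(A,1)$ and $Y^{(0)}=Y^{(1)}=X$, adjusting for $\hat X$ leaves bias $\sigma^2/(1+\sigma^2)$.

## 5. Connection to Unbiased Weighting and Matching Functions

### 5.1 Logit exposure assignment

Under (E) and condition (a), the posterior of $X$ depends on $(W,A)$ only through $T(W,Z)+A\beta(Z)$. This is the sufficiency observation of Stefanski and Carroll (1987). If $X$ given $Z$ is not confined to a hyperplane, Lemma 1(1) in the Appendix shows that $M$ is a one-to-one function of this statistic given $Z$. So the implication from (a) to (b) can also be derived from their idea.

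With normal errors, $(Z,M)$ therefore carries the same information as $(Z,X^*)$, where $X^*=\hat X+(A-\tfrac12)\Omega\beta(Z)$. The inverse probability weight based on $(Z,X^*)$ is the unbiased weight of McCaffrey et al. (2013), as extended to several items by Nguyen and Stuart. Hence $Q$ *equals* that weight. Nguyen and Stuart found the two numerically close. At the population level, their difference comes from fitting a PS model that is logit-linear in $M$, whereas the true $e(Z,M)$ is logit-linear in $X^*$.

### 5.2 Probit exposure assignment

Let $X$ be scalar and exposure be probit with slope $\beta_x\neq0$. Since $-1<(\log\Phi)''<0$, we may take $\kappa=\beta_x^2$. If the errors and $X$ given $Z$ are normal, Corollary 1 shows that full balance fails. The failure is small, however.

Each $P_a$ is proportional to a log-concave function times a normal density with variance $v=\operatorname{var}(X\mid W,Z)$. Such a law has fourth central moment at most $3v^2$ (Brascamp & Lieb, 1976, Theorem 5.1). Theorem 1 then gives
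$$|\Delta f|\le\tfrac34\,\gamma\beta_x^2v^2 .$$
In Nguyen and Stuart's probit scenario with item correlations $0.4$, $0.6$, $0.4$, we have $\beta_x=0.294$ and $v\approx0.47$. The imbalance in $X^2$ is thus below $0.03$.

### 5.3 How much could other weights gain?

In the worst case, nonnegative weights can improve on the order $\kappa\gamma\sigma^4$ by at most a squared logarithm. This holds even if they are designed with knowledge of the true distribution.

**Proposition.** *Let $d=1$ and $\rho<1$. The class in Theorem 3 contains a distribution such that, for every outcome-free weight $q=q(W,Z)\ge0$ with $E[q\mid A=0]=1$,*
$$\big|E[Y\mid A=1]-E[qY\mid A=0]-\mathrm{ACEE}\big|\ \ge\ \frac{\kappa\gamma\sigma^4}{256\log^2(16/\rho)}.$$

Matching all exposed units to unexposed units on any other proxy induces such a weight, so it is covered too.

## 6. Discussion

With exponential-family measurement, the posterior mean removes confounding if either the logit of exposure or the outcome regression is linear in the latent variable. With normal measurement and neither linearity, its worst-case bias is governed by the product of two curvatures and the squared error variance. These properties hold for every latent distribution, and they account for the favorable simulations of Nguyen and Stuart.

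Like their theorem, our results concern the population quantities $X_{WZA}$ and $e(Z,X_{WZA})$, and do not include the error from estimating them. Cumulative-link ordinal items generally fall outside (E). With discrete items the two groups may share no values of the proxy, in which case neither their balance corollary nor ours applies.

We have not determined the exact value of $B_1$ at fixed $\rho$, or the rate at which $B_d$ diverges as $\rho\to1$ for $d>1$. We also leave open whether other weights can gain the logarithmic factor allowed by the Proposition.

## Appendix

### Two lemmas

**Lemma 1.** *Let $P,P'$ be mutually absolutely continuous probability measures with the same finite mean. Put $\lambda=\log(dP'/dP)$ and $d\nu=L(\lambda)\,dP$.*

1. *If $\lambda$ is affine, then $P=P'$.*
2. *If $|x|,\lambda,f\in L^2(P+P')$, then $\lambda^\perp=\lambda$ and $\int f\,d(P'-P)=\langle f^\perp,\lambda\rangle$.*
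3. *If $d=1$, $x,f,g\in L^2(\nu)$, and $f,g$ are convex on $\mathbb R$, then $\langle f^\perp,g^\perp\rangle\ge0$.*

*Proof.* (1) Equal means give $\int\lambda(e^\lambda-1)\,dP=0$. The integrand is positive unless $\lambda=0$.

(2) By definition, $d(P'-P)=\lambda\,d\nu$. Equal masses and means make $\lambda$ orthogonal to affine functions in $L^2(\nu)$. Both claims follow.

(3) We use the sign-change argument of Karlin and Novikoff (1963). Assume $g^\perp$ is not zero $\nu$-almost everywhere. It is convex and has integral zero, so $J=\{g^\perp<0\}$ is a nonempty open interval other than $\mathbb R$.

If $J$ were a half-line with endpoint $c$, then $(x-c)g^\perp$ would have constant sign and integral zero. Since $g^\perp(c)=0$, this would force $g^\perp=0$ almost everywhere. So $J$ is bounded.

Let $s$ be the affine function that agrees with $f$ at the endpoints of $J$. Then $f-s\le0$ on $J$ and $f-s\ge0$ off $J$. Hence $\langle f^\perp,g^\perp\rangle=\int(f-s)g^\perp d\nu\ge0$. ∎

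For $d=1$, parts 2 and 3 with $f=x^2$ show that a convex $\lambda$ implies $\operatorname{var}(P')\ge\operatorname{var}(P)$, given the stated integrability.

**Lemma 2.** *For real $u,h$ and $t>0$, $\;(h^2-u^2/t^2)L(u)\le h\sinh(th)/t$.*

*Proof.* If $|u|\ge t|h|$, the left side is nonpositive. Otherwise write $u=2cy$, with $c=t|h|/2$ and $|y|<1$. Jensen's inequality with weights $(1\pm y)/2$ gives
$$\log\cosh c\ \ge\ cy-\tfrac{1+y}2\log(1+y)-\tfrac{1-y}2\log(1-y)\ \ge\ cy-y^2\ \ge\ cy+\log(1-y^2).$$
The left side of the lemma is therefore
$$h^2(1-y^2)e^{cy}\,\frac{\sinh(cy)}{cy}\ \le\ h^2\cosh c\;\frac{\sinh c}{c}=\frac{h\sinh(th)}t.\qquad∎$$

### Proof of Theorem 1

Let $\pi_z$ be the law of $X$ given $Z=z$. By (E) and surrogacy, the law of $X$ given $(W,Z,A)=(w,z,a)$ is
$$\Pi_{w,z,a}(dx)\ \propto\ e^{x'T(w,z)+a\ell(z,x)}\,\frac{e^{-\psi(z,x)}}{1+e^{\ell(z,x)}}\,\pi_z(dx).\tag{2}$$
Let $W'$ be a conditionally independent copy of $W$ given $(Z,M,A)$. Almost surely, $\Pi_{W,Z,A}$ and $\Pi_{W',Z,A}$ both have mean $M$, and their log density ratio is affine. By Lemma 1(1) they coincide. Averaging over $W'$ shows that $\Pi_{W,Z,A}$ is also the law of $X$ given $(Z,M,A)$.

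On the set of strata, the laws of $(Z,M)$ in the two groups have the same null sets. So in almost every stratum both $P_0$ and $P_1$ have the form (2), possibly with different values of $w$. Both are equivalent to $\pi_z$, and $\lambda-\ell$ is affine.

The finite variance assumptions put $|x|$, $\ell$ and $f$ in $L^2(P_0+P_1)$ in almost every stratum. Lemma 1(2) gives
$$\lambda=\ell^\perp\tag{3}$$
and part 1. Also $\Delta\ell=\int\lambda\,d(P_1-P_0)$ is the sum of the two divergences. Since $\nu$ is equivalent to $\pi_z$, part 2 follows. Part 3 follows from Lemma 1(3).

For part 4, approximate $f$ by its tangent at $m$ to get $\|f^\perp\|^2\le(\gamma^2/4)\int|x-m|^4d\nu$, and do the same for $\ell$. Then apply Cauchy–Schwarz and $\nu\le(P_0+P_1)/2$. ∎

### Proof of Corollaries 1 and 2

Theorem 1(2) gives (a)⇔(b). The functions $\alpha,\beta$ can be chosen measurably as least squares coefficients given $Z$. For $g=g(Z,X)$, conditioning on $(Z,M)$ gives
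$$E[AQg]-E[g]=E[\{1-e(Z,M)\}\Delta g],\qquad E[(1-A)Qg]-E[g]=-E[e(Z,M)\Delta g],$$
whenever the expectations on the left are finite. Thus (b)⇒(c), and (c)⇒(d) is immediate. Under (d), the first identity and $\Delta\ell\ge0$ force $\Delta\ell=0$ almost surely, which gives (b).

The first claim of Corollary 2 follows from (1) and Theorem 1(1). For the second, take one potential outcome to be zero and the other to be any bounded $g(Z,X)$. Unbiasedness for all these choices is (c). ∎

### Proof of Theorem 2

Sufficiency follows from Theorem 1(2), since conditional independence is automatic where $e(M)$ is 0 or 1.

For necessity we use a standard fact. Suppose real $C^1$ functions $F_\epsilon$ converge to $F$ locally uniformly together with their gradients, $\nabla F\ne0$ almost everywhere, and $W$ has a density. Then $F(W)$ has a density, and the law of $F_\epsilon(W)$ converges to its law in total variation. Indeed, apart from a set of small probability, the domain splits into finitely many boxes on each of which one partial derivative of $F$ is bounded away from zero. On each box, approximate the density in $L^1$ by a continuous one supported inside the box, and change variables in that coordinate.

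First let $d=1$. For $u\ne v$ define
$$T_{uv}(w)=\frac{\log p(w\mid v)-\log p(w\mid u)}{v-u},$$
and let $g_x$ be the density of $T_{uv}(W)$ given $X=x$. Up to null sets, all the $g_x$ are positive on the same set $S$.

Fix $x\notin\{u,v\}$ and the exposure model $\ell(y)=\beta y$. Give $u,v,x$ the masses $(1-\epsilon)/2$, $(1-\epsilon)/2$, $\epsilon$. As $\epsilon\to0$, the posterior mean in group $a$ converges, locally uniformly with its gradient, to $\varphi(T_{uv}(w)+a\beta)$. Here $\varphi$ is smooth, has positive derivative, and does not depend on $a$.

Let $q^\epsilon_{y,a}$ be the density of the absolutely continuous part of $P(M\in\cdot\,,A=a\mid X=y)$. Conditional independence implies
$$q^\epsilon_{x,1}\,q^\epsilon_{u,0}=q^\epsilon_{x,0}\,q^\epsilon_{u,1}\quad\text{almost everywhere.}$$
By the fact above, these densities converge in $L^1$, and hence almost everywhere along a subsequence. Substituting $m=\varphi(t)$ in the limit gives
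$$e^{\beta x}g_x(t-\beta)\,g_u(t)=e^{\beta u}g_u(t-\beta)\,g_x(t)\quad\text{for almost every }t.$$
This holds for every $\beta$. By Fubini's theorem, $e^{-(x-u)t}g_x(t)/g_u(t)$ is almost everywhere constant on $S$. The same is true for $x\in\{u,v\}$ by the definition of $T_{uv}$.

The laws of $T_{uv}$ thus form a natural exponential family indexed by all $x\in\mathbb R$. Writing $E_x$ and $\operatorname{var}_x$ for moments given $X=x$, we have
$$\frac{d}{dx}E_x[T_{uv}]=\operatorname{var}_x(T_{uv}).$$
For $u<v<y$ and $\theta=(v-u)/(y-u)$, we have $T_{uy}=\theta T_{uv}+(1-\theta)T_{vy}$. Taking expectations and differentiating gives
$$\operatorname{var}_x(T_{uy})=\theta\operatorname{var}_x(T_{uv})+(1-\theta)\operatorname{var}_x(T_{vy}).$$
The right side exceeds the left by $\theta(1-\theta)\operatorname{var}_x(T_{uv}-T_{vy})$, which must therefore vanish. So the three statistics differ by constants, everywhere by continuity. In particular $T_{0x}-T_{01}$ does not depend on $w$, which is (E).

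For general $d$, apply this result to latent distributions on a line. For a fixed $w_0$, the function $x\mapsto\log\{p(w\mid x)/p(w_0\mid x)\}$ is affine on every line. It is therefore affine, which again is (E). ∎

### Proof of Theorem 3

Rescale $X$ and $Y$ so that $\sigma=\gamma=1$ and $\kappa=\rho$. This divides the bias by $\gamma\sigma^2$. By sufficiency we may take $W=\hat X$.

**Step 1: positivity.** We use the following property of a natural exponential family whose Laplace transform is finite everywhere (Brown, 1986, Theorem 3.6). After reduction to the affine hull of its support, its mean map is a diffeomorphism onto the relative interior of the convex hull of that support.

Given $z$, the posteriors in group $a$ are proportional to $e^{w'x-|x|^2/2}P(dx\mid z,a)$ and form such a family. The support is the same in both groups, and $\hat X$ has a positive density in each. So the two laws of $M$ given $z$ are equivalent. Since $0<e(Z)<1$, we get $0<e(Z,M)<1$.

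These posteriors have Gaussian tails, so Lemma 1 applies to every function of at most quadratic growth.

**Step 2: a general upper bound.** By (1), it suffices to bound $E[\,|\Delta f|\mid Z=z,A=a]$ for $f$ of curvature at most 1. Exchanging the group labels only changes the sign of $\ell$, so take $a=0$. In Steps 2–5, $E$ is conditional on $Z=z$ and $A=0$.

Fix $\hat X=w$ and consider its stratum. As shown in the proof of Theorem 1, $P_0$ is the posterior of $X$ given $(w,z,0)$. Let $h(x)=|x-w|^2/2$. Tangent approximation at $w$, Theorem 1(1) and (3) give
$$|\Delta f|\le\rho\|h\|^2,\qquad\|\lambda\|^2\le\rho^2\|h\|^2.\tag{4}$$
For $t>\rho$, integrate Lemma 2 against $P_0$ with $u=\lambda$:
$$(1-\rho^2/t^2)\|h\|^2\le\|h\|^2-\|\lambda\|^2/t^2\le\frac1t\int h\sinh(th)\,dP_0 .$$
Averaging over $w$ yields
$$E|\Delta f|\le\frac{\rho}{1-\rho^2/t^2}\cdot\frac{E[h\sinh(th)]}{t}.\tag{5}$$
On the right, $h=|X-\hat X|^2/2$ has the $\mathrm{Gamma}(d/2,1)$ law, whatever the latent distribution. If $\rho<1$, the choice $t=\sqrt\rho$ makes (5) finite. This proves one direction of part 1.

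**Step 3: the leading constant for $d=1$.** Now take $h(x)=\{(x-w)^2-1\}/2$. The functions $h\pm f$ and $\rho h\pm\ell$ are convex, so Lemma 1(3) gives
$$0\le\langle(h+f)^\perp,(\rho h-\ell)^\perp\rangle+\langle(h-f)^\perp,(\rho h+\ell)^\perp\rangle=2\rho\|h^\perp\|^2-2\Delta f.$$
Applying this to $f$, $-f$ and $\ell/\rho$ shows that (4), and hence (5), holds for the new $h$. Here $E[e^{th}]=e^{-t/2}(1-t)^{-1/2}$. With $t=\sqrt\rho$ we obtain
$$E|\Delta f|\le\frac{\rho\,G(\rho)}{2(1-\rho)},\qquad G(\rho)=\frac{2E[h\sinh(th)]}{t}=\frac12\left\{\frac{e^{-t/2}}{(1-t)^{3/2}}+\frac{e^{t/2}}{(1+t)^{3/2}}\right\}.$$
The power series $G(\rho)=1+5\rho/4+\cdots$ has nonnegative coefficients, so $G$ is convex. Since $G(0.9)<28$, we have $G(\rho)\le1+30\rho$ for $\rho\le0.9$.

**Step 4: near the threshold for $d=1$.** Put $\delta=1-\rho$, and let $\pi$ be the law of $X$ given $Z=z$, $A=0$. By the property in Step 1, there is a probability measure
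$$P_*(dy)=C^{-1}e^{\theta(y-m)-\delta(y-m)^2/2}\,\pi(dy)$$
with mean $m$. Call its variance $V$. Up to an affine function, $\log(dP_*/dP_1)$ equals $\rho y^2/2-\ell$, which is convex. Hence $\operatorname{var}(P_1)\le V$, and tangent approximation at $m$ gives
$$|\Delta f|\le\{\operatorname{var}(P_0)+V\}/2.\tag{6}$$
Also $E[\operatorname{var}(P_0)]=E(X-M)^2\le E(X-\hat X)^2=1$. We show that $E[V]\le25/\delta$.

Partition $\mathbb R$ into intervals of length $\delta^{-1/2}$, and let $I_x$ be the one containing $x$. Define
$$D(x)=\min\{\pi(I_x\cap(-\infty,x]),\ \pi(I_x\cap[x,\infty))\},\qquad R(x)=\int e^{-\delta(y-x)^2/8}\pi(dy).$$
On one of these two parts of $I_x$ we have $\theta y\ge\theta x$. On all of $I_x$ we have $(y-m)^2\le2(x-m)^2+2/\delta$. Therefore
$$C\ge D(x)\exp\{\theta(x-m)-\delta(x-m)^2-1\}.$$
Jensen's inequality under $P_*$, followed by $(y-m)^2\ge(y-x)^2/2-(x-m)^2$, gives
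$$Ce^{\delta V/4}\le\int e^{-\delta(y-m)^2/4}\pi(dy)\le e^{\delta(x-m)^2/4}R(x).$$
Combining the two displays,
$$\frac{\delta V}4\le\log\frac{R(x)}{D(x)}+1+\frac54\,\delta(x-m)^2-\theta(x-m).$$
Integrate in $x$ against $P_0$, which removes the last term, and then average over $w$:
$$\frac{\delta E[V]}4\le E\log\frac{R(X)}{\pi(I_X)}+E\log\frac{\pi(I_X)}{D(X)}+\frac94 .$$
Summing over the intervals $I$ of the partition,
$$E\frac{R(X)}{\pi(I_X)}\le\sup_y\sum_Ie^{-\delta\operatorname{dist}(y,I)^2/8}\le1+2\sum_{j\ge0}e^{-j^2/8}<8,$$
so the first logarithmic term is at most $\log8$. The probability integral transform within each interval gives $P\{D(X)\le s\,\pi(I_X)\}\le2s$, so the second is at most $1+\log2$. Thus $E[V]\le25/\delta$.

By (6), $E|\Delta f|\le13/(1-\rho)$. For $\rho\ge0.9$ we have $\rho(1+31\rho)\ge26$. With Step 3, this proves the upper bound in part 2.

**Step 5: the upper bound in part 3.** Return to $h=|x-w|^2/2$. If $\rho d\le1/4$, use (5) with $t=2\rho\le1/(2d)$:
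$$E|\Delta f|\le\tfrac43\rho\,E[h^2e^{th}]=\tfrac13\rho\,d(d+2)(1-t)^{-d/2-2}\le6\rho d^2.$$
For any $\rho\le1/2$, put $H_a=\int h\,dP_a$. Tangent approximation at $w$ and Theorem 1(2) give
$$|\Delta f|\le H_0+H_1,\qquad \mathrm{KL}(P_1\|P_0)\le\Delta\ell\le(H_0+H_1)/2.$$
By Jensen's inequality, $\tfrac34H_1\le\mathrm{KL}(P_1\|P_0)+\log\int e^{3h/4}dP_0$. Hence
$$E[H_1]\le2E[H_0]+4\log E[e^{3h/4}]=d+4d\log2<4d.$$
So $E|\Delta f|\le5d$. Together the two bounds give $B_d\le20d\min(1,\rho d)$.

**Step 6: the lower bound in part 2.** In the remaining examples there is no $Z$, $Y^{(0)}=Y^{(1)}=f(X)$, and $\Delta f$ has constant sign. We specify the laws of $X$ given $A$ and treat the ACEE. Letting $P(A=1)\to1$ changes neither $M$ nor $\Delta f$, so by (1) the same lower bounds hold for the ACE.

Let $\rho<1$ and $f(x)=x^2/2$. Given $A=1$, let $X$ be uniform on $[-r,r]$. Given $A=0$, let it have density proportional to $e^{\rho x^2/2}$ there. Then $\ell$ is a constant minus $\rho x^2/2$. The laws $P_1$ and $P_0$ are normal laws with variances $1$ and $1/(1-\rho)$, truncated to $[-r,r]$. By Lemma 1,
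$$-\Delta f=\{\operatorname{var}(P_0)-\operatorname{var}(P_1)\}/2\ge0 .$$
Since $E[(X-M)^2\mid A=1]\le1$, the event $|M|\le r-\sqrt r$ has probability tending to 1 among the exposed as $r\to\infty$. The mean of a truncated normal increases with its center. So on this event, for large $r$, both centers lie within 1 of $M$, and the effect of truncation vanishes uniformly. Hence
$$B_1\ge\frac12\Big(\frac1{1-\rho}-1\Big)=\frac{\rho}{2(1-\rho)}.$$
This proves part 2. Since $B_d\ge B_1$ and $B_d$ is nondecreasing in $\rho$, it also gives $B_d=\infty$ for $\rho\ge1$, completing part 1.

**Step 7: the lower bound in part 3.** By monotonicity in $\rho$, we may assume $\rho d\le1$. Let $b$ be a large absolute integer. A volume comparison gives $N=b^d$ points $x_i$ in the ball of radius $\sqrt d$, at mutual distances at least $2r$, where $r=\sqrt d/(2b)$. For signs $s_i=\pm1$, put
$$f(x)=\eta\sum_is_i\big(1-|x-x_i|^2/r^2\big)_+^2,\qquad\eta=\frac{r^2}8=\frac d{32b^2}.$$
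Then $f$ has curvature at most 1 and $f(x_i)=\eta s_i$. Let $X$ be uniform on these points given $A=1$, and let $\ell$ be a constant plus $\rho f$.

For an exposed unit with $\hat X=w$, the masses $p_i(w)$ of $P_1$ do not depend on the signs. Let $\phi$ be the standard normal density on $\mathbb R^d$. Since $|w-x_i|^2\ge|w|^2/2-d$,
$$E\big[\max_ip_i(\hat X)\mid A=1\big]=\frac1N\int\max_i\phi(w-x_i)\,dw\le\frac{(2e)^{d/2}}N .$$
Let $\Gamma(w)=\max_g\sum_ip_i(w)\,s_i\operatorname{sign}g(x_i)$, where $g$ ranges over affine functions and $\operatorname{sign}0=1$.

We use the lemmas of Sauer and Massart (see Shalev-Shwartz & Ben-David, 2014). Affine functions produce at most $(N+1)^{d+1}$ sign patterns on $N$ points. The expected maximum of $J$ sums of independent random signs, each with coefficient vector of length at most $v$, is at most $v\sqrt{2\log J}$. Since $\sum_ip_i^2\le\max_ip_i$, averaging over random signs shows that some choice satisfies
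$$E[\Gamma(\hat X)\mid A=1]\le\left\{\frac{2(d+1)\log(N+1)\,(2e)^{d/2}}N\right\}^{1/2}\le\frac14 .$$
The last inequality holds for all $d$ once $b$ is large enough.

We have $\Delta\ell\le2\rho\eta\le1/16$. By Theorem 1(2) and Pinsker's inequality, $P_0$ and $P_1$ are within $1/8$ in total variation. Any affine $g$ has the wrong sign on a set of $P_1$-mass at least $(1-\Gamma)/2$, and $|f-g|\ge\eta$ on that set. Since $\nu\ge\min(P_0,P_1)$,
$$\Delta f=\rho\|f^\perp\|^2\ge\rho\eta^2\Big(\frac38-\frac\Gamma2\Big).$$
Averaging over the exposed gives bias at least $\rho\eta^2/4=\rho d^2/(4096b^4)$. ∎

### The lower bound in Theorem 3(2) is not an equality

Repeat Step 6 with both laws restricted to the lattice $10\mathbb Z$. Estimating $X$ by the lattice point nearest to $\hat X$ shows that, for a standard normal $U$,
$$E[\operatorname{var}(P_1)\mid A=1]\le4E\big[U^2\mathbf 1\{|U|\ge5\}\big]<1/4 .$$
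Put $v=1/(1-\rho)$. Poisson summation gives
$$\sum_{x\in10\mathbb Z}e^{-(x-c)^2/(2v)}=\frac{\sqrt{2\pi v}}{10}\Big\{1+2\sum_{j\ge1}e^{-\pi^2j^2v/50}\cos(\pi jc/5)\Big\}.$$
Differentiating the logarithm in $c$ shows that the untruncated lattice normal has mean $c+o(1)$ and variance $v+o(1)$ as $v\to\infty$, uniformly in $c$. Letting $r\to\infty$ as in Step 6 gives $B_1\ge\{v-1/4-o(1)\}/2$. For $\rho$ near 1, this exceeds $(v-1)/2=\rho/\{2(1-\rho)\}$. ∎

### Proof of the Proposition

Rescale as in Theorem 3, and put $\omega^2=8\log(16/\rho)$ and $\epsilon=\rho/\omega^2$. Take no $Z$, and let
$$X\mid A=0\sim N(0,1),\qquad \ell(x)=\text{const}+\epsilon\cos\omega x,\qquad Y^{(0)}=Y^{(1)}=\omega^{-2}\cos\omega X.$$
The curvature bounds hold. Write $C=\cos\omega X$.

Among the unexposed, $E[C]\ge0$ and $E[C^2]\ge1/2$. Also $C(e^{\epsilon C}-1)\ge\epsilon e^{-\epsilon}C^2$ and $\epsilon<1/20$. Therefore
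$$E[C\mid A=1]=\frac{E[Ce^{\epsilon C}\mid A=0]}{E[e^{\epsilon C}\mid A=0]}\ge\frac{\epsilon e^{-2\epsilon}}2\ge\frac{3\epsilon}8 .$$
Every posterior among the unexposed is normal with variance $1/2$. So every admissible weight satisfies
$$\big|E[qC\mid A=0]\big|\le e^{-\omega^2/4}=(\rho/16)^2\le\epsilon/8,$$
where the last step uses $\rho\log(16/\rho)\le\log16<4$. The bias is thus at least
$$\frac{\epsilon}{4\omega^2}=\frac{\rho}{256\log^2(16/\rho)}.\qquad∎$$
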